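# The Joint Law of the Minimum, Terminal Value and Maximum of a Continuous Martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the joint laws of the minimum, terminal value and maximum of a continuous uniformly integrable martingale. The result covers any finite number of dates and any initial law. The criterion asks that a call function, frozen at two barriers, have non-negative increments over rectangles of barrier levels. For one date and a fixed starting point we embed every such law in Brownian motion by an explicit Azéma–Yor type rule. This rule can also prescribe which extremum is visited last, and so solves the continuous problem that Duembgen and Rogers solved for simple random walk.

## 1 Introduction

The relation between a martingale and its maximum is well understood. Blackwell and Dubins [5] and Dubins and Gilat [8] found the sharp bound on the law of the maximum given the terminal law, and the embedding of Azéma and Yor [2] attains it. Kertz and Rösler [10] described the possible pairs of marginals, and Rogers [13] the possible joint laws. Spoida [15] considered calls and one-sided barrier options with several maturities.

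Less is known once the minimum is included. Cox and Obłój [7] obtained sharp bounds on joint exit probabilities given the terminal law. Duembgen and Rogers [9] set out to characterise, for continuous martingales, the joint law of the minimum, final value, maximum and *signature*, which records the extremum visited last. They solved the analogous problem for simple random walk. To our knowledge the continuous problem has remained open, with or without the signature.

**The problem and main results.** Let $B$ be a Brownian motion with running minimum $I$ and running maximum $S$, and let $Z=(I,B,S)$. Given laws $m_0,\dots,m_n$ with $Z_0\sim m_0$, we ask for stopping times $\tau_1\le\dots\le\tau_n$ such that $Z_{\tau_k}\sim m_k$. Theorem 2.2 gives a necessary and sufficient condition, and decides uniform integrability. Theorem 2.6 gives a closed-form solution for one date and $B_0=0$, including the signature. Neither result assumes any regularity of the laws.

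The method has parallels with the iterated Azéma–Yor embedding of Obłój and Spoida [11]. They add one marginal at a time and leave the earlier stopping times unchanged. Each new boundary is found from a tangent to a penalised call function,
$$c_n(\zeta)-c_j(\zeta)+(y-\zeta)K_j(y),$$
in which mass that has reached the level $y$ is removed and put back at $y$. We freeze mass at two barriers, and run the induction over the barriers as well as the dates. For the closed form we follow their verification, which matches an equation satisfied by the data with one obtained from excursion theory.

Several other ingredients are borrowed. Exit probabilities are computed by optional stopping as in [7, 9], and the randomisation of excursions follows [13, 9]. Rost's theorem [14] reduces embedding problems for transient Markov processes to a comparison of potentials. Our criterion can be read as an explicit form of that comparison for $Z$, although the proofs do not use his theorem. The multi-marginal theory of Beiglböck, Cox and Huesmann [4] concerns optimal embeddings when the laws of the $B_{\tau_k}$ are prescribed.

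**Motivation and applications.** Prices of all double knock-out options with one maturity determine the law of the triple. Theorem 2.2 therefore says exactly when such prices, for several maturities, come from a continuous martingale model. When its inequality fails, there is a simple model-free arbitrage.

**Organisation of the paper.** Section 2 states the results, and Sections 3 and 4 prove them. Section 5 contains a counterexample and extensions. A lemma on hazard measures is proved in the Appendix.

## 2 Main Results

Let $E=\{(i,x,s):i\le x\le s\}$. The initial state $Z_0\in E$ is $\mathcal F_0$-measurable, $B-B_0$ is an $(\mathcal F_t)$-Brownian motion, and
$$I_t=I_0\wedge\min_{u\le t}B_u,\qquad S_t=S_0\vee\max_{u\le t}B_u .$$
The filtration may carry additional randomness. All embedding times are required to be a.s. finite.

### 2.1 Definitions

Put $N_{a,b}=\{(i,x,s)\in E:a<i,\ s<b\}$ and $T_{a,b}=\inf\{t\ge0:Z_t\notin N_{a,b}\}$.

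**Definition 2.1 (Frozen calls).** For probability measures $m,m'$ on $E$ and $a<b$, set
$$K^+(a,b)=\int_{N_{a,b}}\frac{x-a}{b-a}\,d(m-m'),\qquad K^-(a,b)=\int_{N_{a,b}}\frac{b-x}{b-a}\,d(m-m'),\tag{2.1}$$
$$C(a,b;z)=\int_{N_{a,b}}(x-z)^+\,d(m'-m)+(b-z)^+K^+(a,b)+(a-z)^+K^-(a,b).\tag{2.2}$$
For $a\ge b$ all three are zero. We write $m\preceq m'$ if, for all $z$, all $a<a'$ and all $b'<b$,
$$C(a,b;z)-C(a',b;z)-C(a,b';z)+C(a',b';z)\ge0.\tag{2.3}$$

Let
$$g_{a,b}(x,z)=\frac{(x\wedge z-a)(b-x\vee z)}{b-a}\qquad\text{for }x,z\in[a,b],$$
and let $g_{a,b}=0$ otherwise. Substituting (2.1) into (2.2) gives
$$C(a,b;z)=\int_{N_{a,b}}g_{a,b}(x,z)\,d(m-m').$$

### 2.2 The Characterisation

**Theorem 2.2 (Characterisation).** *Let $m_0,\dots,m_n$ be probability measures on $E$.*

*(i) There exist a Brownian motion with $Z_0\sim m_0$ and stopping times $\tau_1\le\dots\le\tau_n$ with $Z_{\tau_k}\sim m_k$ if and only if $m_0\preceq m_1\preceq\dots\preceq m_n$.*

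*(ii) Suppose $\int|x|\,dm_0<\infty$. For any such solution, $(B_{t\wedge\tau_n})$ is uniformly integrable if and only if*
$$\int|x|\,dm_n<\infty\qquad\text{and}\qquad\lim_{R\to\infty}R\,(m_0-m_n)(N_{-R,R})=0.\tag{2.4}$$

**Corollary 2.3 (Continuous martingales).** *Let $0=t_0<\dots<t_n\le\infty$ and $m_0=\delta_{(0,0,0)}$. There is a continuous uniformly integrable martingale $M$ with $M_0=0$ and*
$$\Big(\inf_{t\le t_k}M_t,\ M_{t_k},\ \sup_{t\le t_k}M_t\Big)\sim m_k,\qquad k=1,\dots,n,$$
*if and only if $m_0\preceq\dots\preceq m_n$ and (2.4) holds.*

### 2.3 The Explicit Embedding

Now let $Z_0=(0,0,0)$ and consider one date. If $\tau>0$, then $I_\tau<0<S_\tau$. An atom at the origin can be produced by an initial coin toss, so we take $m$ concentrated on $\{i<0<s\}$.

In this subsection $K^\pm$ refer to the pair $(\delta_{(0,0,0)},m)$. We write $(a,b)$ for the values of $(i,s)$, and $r=b-a$. Decompose $m=m^\circ+m^++m^-$ according to whether $i<x<s$, $x=s$ or $x=i$. The first condition is that there are kernels $\kappa,n_+,n_-$ with
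$$m^\circ=\kappa(a,b;dx)\,da\,db,\qquad m^+=n_+(a;db)\,da,\qquad m^-=n_-(b;da)\,db.\tag{AC}$$
Under (AC), define
$$f_+(a,b)=\frac1r\Big[K^-(a,b)-\int_0^b\!\!\int(x-a)\,\kappa(a,s;dx)\,ds-\int_{(0,b)}(s-a)\,n_+(a;ds)\Big],$$
$$f_-(a,b)=\frac1r\Big[K^+(a,b)-\int_a^0\!\!\int(b-x)\,\kappa(i,b;dx)\,di-\int_{(a,0)}(b-i)\,n_-(b;di)\Big].$$
For $z\in[a,b]$, put
$$\ell_{a,b}(z)=\frac{(z-a)f_+(a,b)+(b-z)f_-(a,b)}{r}-\int g_{a,b}(x,z)\,\kappa(a,b;dx).\tag{2.5}$$
This function is convex, with $\ell''=\kappa$, $\ell(a)=f_-$ and $\ell(b)=f_+$. We omit $(a,b)$ when it is fixed.

**Definition 2.4 (Splittings).** A decomposition $\kappa=\kappa_++\kappa_-$ into positive kernels is *admissible* if, for a.e. $(a,b)$,
$$J_+:=\frac1r\Big[f_+-\int(b-x)\,\kappa_+(dx)\Big]\ge0,\qquad J_-:=\frac1r\Big[f_--\int(x-a)\,\kappa_-(dx)\Big]\ge0.\tag{2.6}$$
When $\ell\ge0$, set
$$\theta=\inf_{a<z\le b}\frac{\ell(z)}{z-a},\qquad \xi=\max\{z\in[a,b]:\ell(z)=\theta(z-a)\}.\tag{2.7}$$
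Let $\ell_+$ equal $\theta(z-a)$ on $[a,\xi]$ and $\ell$ on $[\xi,b]$, and let $\ell_-=\ell-\ell_+$. The *tangent splitting* is $\kappa_\pm=\ell_\pm''$.

Thus the boundary $\xi$ is the point of contact of the tangent to $\ell$ from $(a,0)$. The mass above $\xi$ goes to $\kappa_+$ and the mass below it to $\kappa_-$. An atom at $\xi$ may be shared.

The signature is $+$ when the maximum has been visited more recently than the minimum, and $-$ otherwise. A *run* is a maximal time interval of constant signature. During a $+$ run $I$ is constant, and during a $-$ run $S$ is constant.

**Definition 2.5 (Embedding).** Fix an admissible splitting. Mark times as follows, with independent randomisation for different excursions and runs.

1. An excursion below the maximum that starts with $(I,S)=(a,b)$ receives a level $\eta$ with sub-probability law $(b-\eta)\kappa_+(d\eta)/f_+$. Mark the time at which it first reaches $\eta$, if it does. No level is given when $f_+=0$.
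2. A $+$ run with $I=a$ receives a random set of levels with hazard measure $n_+(a;db)/f_+(a,b)$ on $\{f_+>0\}$. This means Poisson points for the diffuse part and independent trials at the atoms. Add all $b$ with $f_+(a,b)=0$. For each such level not below the starting point of the run, mark the run's first visit to it.
3. Treat the minimum symmetrically, using $(\eta-a)\kappa_-(d\eta)/f_-$ and $n_-/f_-$.

Let $\tau^*$ be the infimum of the marked times.

**Theorem 2.6 (Explicit embedding).** *Let $m$ be a probability measure on $E\cap\{i<0<s\}$.*

*(i) The measure $m$ is the law of $Z_\tau$ for some stopping time $\tau$ if and only if (AC) holds and $\ell_{a,b}\ge0$ for a.e. $(a,b)$. In that case the tangent splitting is admissible and gives $Z_{\tau^*}\sim m$.*

*(ii) Under (AC), a splitting of $\kappa$ is the decomposition of $m^\circ$ by signature, for some embedding of $m$, if and only if it is admissible. Every admissible splitting is realised by its $\tau^*$.*

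The signature is $+$ on $m^+$ and $-$ on $m^-$. Hence part (ii), together with (2.4), describes all joint laws of the four variables considered in [9].

## 3 Proof of the Characterisation

### 3.1 Necessity

**Lemma 3.1 (Frozen calls).** *If $\tau\le\tau'$, $Z_\tau\sim m$ and $Z_{\tau'}\sim m'$, then $m\preceq m'$.*

*Proof.* Write $N=N_{a,b}$ and $T=T_{a,b}$. On $\{Z_\tau\in N\}$, either $Z_{\tau'}\in N$, or $\tau<T\le\tau'$ and $B_T\in\{a,b\}$. Let $p_a,p_b$ be the probabilities of the last two outcomes. Conservation of mass and optional stopping give
$$p_a+p_b=(m-m')(N),\qquad ap_a+bp_b=\int_Nx\,d(m-m').$$
Hence $p_b=K^+(a,b)$ and $p_a=K^-(a,b)$. With $Y_t=(B_{(t\vee\tau)\wedge\tau'}-z)^+$, it follows that
$$C(a,b;z)=\mathbb E[Y_{T_{a,b}}-Y_0].$$
This also holds for $a\ge b$, when $T_{a,b}=0$.

Now $T_{a',b'}=T_{a',b}\wedge T_{a,b'}$, and $\rho:=T_{a',b}\vee T_{a,b'}\le T_{a,b}$. So the left side of (2.3) equals $\mathbb E[Y_{T_{a,b}}-Y_\rho]$. Between the two stopping times that appear in this expression, $B$ has bounded increments. The expectation is therefore non-negative by Jensen's inequality. ∎

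### 3.2 One Step of the Iteration

For a finite measure $\alpha$, write $c_\alpha(z)=\int(x-z)^+\alpha(dx)$. We recall the tangent construction of Chacon and Walsh [6].

**Lemma 3.2 (Tangents).** *Let $\alpha,\beta$ be finite measures on $[a,b]$ with equal mass and first moment, and with $c_\alpha\le c_\beta$. Brownian motion started from $\alpha$ can be stopped with law $\beta$, no later than its exit from $(a,b)$.*

*Proof.* Let $L_1,L_2,\dots$ be supporting lines of $c_\beta$ at the rationals. Put $c_0=c_\alpha$ and $c_j=c_{j-1}\vee L_j$. The set $\{L_j>c_{j-1}\}$ is an open interval. It lies in $(a,b)$, since $c_\alpha=c_\beta$ elsewhere.

Running Brownian motion until it leaves this interval replaces $c_{j-1}$ by its chord there, and so produces $c_j$. The successive stopping times increase to a limit bounded by the exit time of $(a,b)$. Since $c_j\uparrow c_\beta$, the law at the limit is $\beta$. ∎

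Fix $h>0$ and $m\preceq m'$. For $a<b$ in $h\mathbb Z$, the *cells*
$$Q_{a,b}=\{(i,x,s)\in E:a<i\le a+h,\ b-h\le s<b\}$$
partition $E$. The process $Z$ leaves $Q_{a,b}$ when $B$ hits $a$ or $b$. It then enters $Q_{a-h,b}$ or $Q_{a,b+h}$, respectively. Define
$$p^+(a,b)=K^+(a,b)-K^+(a+h,b),\qquad p^-(a,b)=K^-(a,b)-K^-(a,b-h),$$
$$\alpha_{a,b}=m(Q_{a,b},\,x\in\cdot)+p^+(a,b-h)\,\delta_{b-h}+p^-(a+h,b)\,\delta_{a+h},$$
$$\beta_{a,b}=m'(Q_{a,b},\,x\in\cdot)+p^+(a,b)\,\delta_b+p^-(a,b)\,\delta_a.$$
These are the candidate laws of $B$ on entering the cell, and on stopping in it or leaving it.

**Lemma 3.3 (Order in a cell).** *The measures $\alpha_{a,b}$ and $\beta_{a,b}$ are positive and satisfy the hypotheses of Lemma 3.2.*

*Proof.* By (2.2), $C(a,b;\cdot)$ is the call function of the signed measure
$$\gamma_{a,b}=(m'-m)(N_{a,b},\,x\in\cdot)+K^+(a,b)\delta_b+K^-(a,b)\delta_a.$$
By (2.1), this measure has zero mass and zero first moment. Inclusion–exclusion gives
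$$\beta_{a,b}-\alpha_{a,b}=\gamma_{a,b}-\gamma_{a+h,b}-\gamma_{a,b-h}+\gamma_{a+h,b-h}.$$
So the masses and first moments agree, and $D:=c_{\beta_{a,b}}-c_{\alpha_{a,b}}\ge0$ by (2.3).

The measures $\alpha_{a,b}$ and $m'(Q_{a,b},x\in\cdot)$ are carried by the open interval $(a,b)$. For $b-a=h$ this uses that $p^\pm$ vanish on degenerate intervals. Therefore
$$p^+(a,b)=\lim_{z\uparrow b}\frac{D(z)}{b-z}\ge0,\qquad p^-(a,b)=\lim_{z\downarrow a}\frac{D(z)}{z-a}\ge0.$$
For the second limit, note that $D$ is also the difference of the put functions. These inequalities hold in every cell, which proves positivity. ∎

### 3.3 Embedding Property

**Proposition 3.4 (Iterated embedding).** *Let $m_0\preceq\dots\preceq m_n$ and $h>0$. There are finite stopping times $\tau_1^h\le\dots\le\tau_n^h$ such that*
$$\mathbb P[Z_{\tau_k^h}\in Q,\ B_{\tau_k^h}\in dx]=m_k(Q,dx)\quad\text{for every cell }Q.\tag{3.1}$$

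*Proof.* Put $\tau_0^h=0$ and suppose that (3.1) holds for $k-1$. Form $\alpha,\beta$ from the pair $(m_{k-1},m_k)$. From time $\tau^h_{k-1}$, apply the rule of Lemma 3.2 for the current cell $Q_{a,b}$. If it ends inside $(a,b)$, stop and call this time $\tau_k^h$. If it ends at $a$ or $b$, apply the rule for the new cell, and continue in this way.

We show by induction on $b-a$ that the sub-probability law of $B$ at the start of the rule for $Q_{a,b}$ is $\alpha_{a,b}$. A path starts this rule in one of three ways:

- It is in $Q_{a,b}$ at time $\tau_{k-1}^h$. This contributes $m_{k-1}(Q_{a,b},dx)$.
- It leaves $Q_{a,b-h}$ at the top. By induction, this contributes $p^+(a,b-h)\delta_{b-h}$.
- It leaves $Q_{a+h,b}$ at the bottom. This contributes $p^-(a+h,b)\delta_{a+h}$.

Only the first case occurs when $b-a=h$. The claim follows, and by the strong Markov property the rule ends with law $\beta_{a,b}$. The part inside $(a,b)$ gives (3.1). Summing (3.1) over all cells shows that $\tau_k^h<\infty$ a.s. ∎

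*Proof of Theorem 2.2.* Necessity in (i) is Lemma 3.1. For sufficiency we let $h\to0$, using the compactness argument of [3].

By (3.1), $Z_{\tau_k^h}$ can be coupled with a sample from $m_k$ so that each coordinate differs by at most $h$. Its law therefore tends to $m_k$. With $W=B-B_0$ and $h\le1$,
$$\mathbb P[\tau_n^h>t]\le\mathbb P\Big[\max_{[0,t]}W-\min_{[0,t]}W\le R\Big]+m_n(s-i>R-2).$$
Hence $(Z_0,W,\tau_1^h,\dots,\tau_n^h)$ is tight. Let $(Z_0,W,\tau_1,\dots,\tau_n)$ be a weak limit along some $h\to0$. The state $Z_t$ depends continuously on $(Z_0,W,t)$, so $Z_{\tau_k}\sim m_k$.

For each $h$, the vector $(Z_0,W_{\cdot\wedge t},\tau_1^h\wedge t,\dots,\tau_n^h\wedge t)$ is independent of $W_{t+\cdot}-W_t$. Independence is preserved under weak limits. Thus $W$ is a Brownian motion in the right-continuous filtration generated by the limiting vectors, and the $\tau_k$ are stopping times of that filtration. This proves (i).

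For (ii) we use the argument of [1]. Put $T=T_{-R,R}$, so that $\mathbb P[0<T\le\tau_n]=(m_0-m_n)(N_{-R,R})$. Under (2.4),
$$\mathbb E|B_{\tau_n}-B_{\tau_n\wedge T}|\le\mathbb E[|B_{\tau_n}|;T\le\tau_n]+\mathbb E[|B_0|;T=0]+R\,\mathbb P[0<T\le\tau_n]\longrightarrow0.$$
Letting $R\to\infty$ in $B_{t\wedge\tau_n\wedge T}=\mathbb E[B_{\tau_n\wedge T}\mid\mathcal F_t]$ gives uniform integrability. Conversely, uniform integrability gives $B_{\tau_n}\in L^1$ and
$$R\,\mathbb P[0<T\le\tau_n]\le\mathbb E[|B_{\tau_n}|;T\le\tau_n]\longrightarrow0.\qquad∎$$

*Proof of Corollary 2.3.* The two necessity arguments above use only continuity and optional stopping, so they apply to $M$. For sufficiency, take increasing homeomorphisms $\varphi_k:[t_{k-1},t_k]\to[0,\infty]$. With $\tau_0=0$, set $M_t=B_{(\tau_{k-1}+\varphi_k(t))\wedge\tau_k}$ on $[t_{k-1},t_k]$, and keep $M$ constant after $t_n$. ∎

## 4 Proof of the Explicit Embedding

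Let $H_b$ be the hitting time of $b$. We use the following standard facts; see [12, Chapter XII].

- For $b>0$, $I_{H_b}$ has density $b/(b-a)^2$ on $a<0$.
- From a stopping time at which $B=S$, the excursions below the maximum, indexed by its level $b$, form a Poisson point process. Those reaching $x<b$ occur at rate $db/(b-x)$. In particular, the compensation formula applies to them.

Each statement below has a mirror image for the minimum.

### 4.1 Properties of $f_\pm$ and $\ell$

**Lemma 4.1 (Balance equation).** *Under (AC), $K^+$ is locally absolutely continuous in $a$, with $-\partial_aK^+=f_+$. Likewise $\partial_bK^-=f_-$. For an admissible splitting and a.e. $a$, we have $0\le f_+(a,b)\le b/r^2$ for all $b$, and*
$$d_bf_+=J_-\,db-(J_++|\kappa_+|)\,db-n_+(a;db),\tag{4.1}$$
*where $|\kappa_+|$ denotes total mass.*

*Proof.* Write $rf_+=K^--w$, where $w(a,b)$ is the sum of the two integrals in the definition of $f_+$. Put $F(a,b)=m(N_{a,b})$. Splitting $x-a=(x-i)+(i-a)$ in (2.1) gives
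$$rK^+(a,b)=-a-\int_a^0\big(w(i,b)+F(i,b)\big)\,di.$$
Differentiating in $a$ and using $K^++K^-=1-F$ yields $-\partial_aK^+=f_+$. The identity for $K^-$ is symmetric.

Next, differentiate $rf_+=K^--w$ in $b$:
$$d_bf_+=\frac1r\Big[f_--f_+-\int(x-a)\,\kappa(dx)\Big]db-n_+(a;db).$$
By (2.6),
$$r(J_++|\kappa_+|)=f_++\int(x-a)\,\kappa_+(dx),\qquad rJ_-=f_--\int(x-a)\,\kappa_-(dx).$$
This proves (4.1).

The upper bound on $f_+$ follows from $K^-\le b/r$. Admissibility gives $f_+\ge0$ almost everywhere, and left-continuity extends this to all $b$ for a.e. $a$. ∎

**Lemma 4.2 (Tangent splitting).** *Under (AC), an admissible splitting exists if and only if $\ell\ge0$ for a.e. $(a,b)$. In that case the tangent splitting is admissible.*

*Proof.* The function $g_{a,b}(x,z)$ is at most $(z-a)(b-x)/r$, and at most $(b-z)(x-a)/r$. Use the first bound on $\kappa_+$ and the second on $\kappa_-$. An admissible splitting then gives
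$$\ell(z)\ge(z-a)J_++(b-z)J_-\ge0.$$

Conversely, let $\ell\ge0$. If $\ell(a)>0$, the infimum in (2.7) is attained. If $\ell(a)=0$, then $z=a$ belongs to the set defining $\xi$. So $\xi$ is well defined, and the line $\theta(z-a)$ supports $\ell$ at $\xi$.

Hence $\ell_+$ and $\ell_-$ are non-negative and convex. They satisfy $\ell_+(a)=\ell_-(b)=0$, $\ell_+(b)=f_+$ and $\ell_-(a)=f_-$. Taylor's formula gives
$$J_+=\ell_+'(a+)\ge0,\qquad J_-=-\ell_-'(b-)\ge0.\qquad∎$$

**Lemma 4.3 (Necessity).** *If $Z_\tau\sim m$, then (AC) holds and the splitting by signature is admissible.*

*Proof.* Let $p(a,b)\le b/r^2$ be the density of $I_{H_b}$ on $\{H_b\le\tau\}$. By the compensation formula, the excursions below the maximum that begin no later than $\tau$ and reach the current minimum have intensity $p(a,b)\,da\,db/r$.

Suppose that $Z_\tau=(a,x,b)$ with $a<x<b$ and signature $+$. Then $\tau$ lies in an excursion below the maximum that started from $(a,b)$. By the strong Markov property, this excursion goes on to reach $a$ with probability $(b-x)/r$. Writing $m^\circ_+$ for this part of $m$, we obtain
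$$\int_x(b-x)\,m_+^\circ(da,dx,db)\le p(a,b)\,da\,db.\tag{4.2}$$
Together with its mirror image, this gives the first part of (AC).

If $B_\tau=S_\tau$, then immediately after $\tau$ the maximum increases while the minimum stays constant. So $I_\tau=I_{H_q}$ for some rational $q$. Each $I_{H_q}$ has a density, which gives the condition on $m^+$. The condition on $m^-$ is symmetric.

Finally, the proof of Lemma 3.1 shows that $K^+(a,b)=\mathbb P[I_{H_b}>a,\ H_b\le\tau]$. Hence $p=f_+$ a.e. by Lemma 4.1, and (4.2) says that $J_+\ge0$. ∎

### 4.2 Law of the Extrema

**Proposition 4.4 (Embedding).** *For an admissible splitting, $Z_{\tau^*}\sim m$, and the parts of $m^\circ$ with signature $\pm$ are $\kappa_\pm\,da\,db$.*

*Proof.* Lebesgue null sets of $(a,b)$, and null sets of values taken by the constant extremum of a run, may be ignored. This follows from the two facts recalled at the start of the section.

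Fix $\varepsilon>0$ and let $\tau_\varepsilon$ be the infimum of the marked times at or after $T_\varepsilon:=T_{-\varepsilon,\varepsilon}$. Every such mark comes from a level reached, or an excursion begun, at or after $T_\varepsilon$.

At $T_\varepsilon$ we discard some paths. A path at the top with $I=a$ is kept with probability $f_+(a,\varepsilon)(\varepsilon-a)^2/\varepsilon$, which lies in $[0,1]$ by Lemma 4.1. Paths at the bottom are treated symmetrically. The retained paths then enter with densities $f_+(a,\varepsilon)$ and $f_-(-\varepsilon,b)$.

*One run.* Consider a $+$ run with $I=a$. Where $f_+>0$, the excursion rates and Definition 2.5 show that it ends in one of three ways:

- It stops at an interior point $dx$, with hazard $\kappa_+(dx)\,db/f_+$.
- It reaches $a$ unmarked and a $-$ run begins, with hazard $J_+\,db/f_+$.
- It stops at the maximum, with hazard $n_+(a;db)/f_+$.

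Where $f_+=0$, it stops at once. The total hazard is therefore $o/f_+$, where
$$o=(J_++|\kappa_+|)\,db+n_+(a;db).$$

By (4.1), $d_bf_+=J_-\,db-o$. We apply Lemma A.1 to this equation. For $a>-\varepsilon$ we start at $b=\varepsilon$ with mass $f_+(a,\varepsilon)$. For $a<-\varepsilon$ we start at $b=0$, where $f_+(a,0+)=0$. The lemma gives the following statement:

> If new $+$ runs begin with density $J_-$, then $+$ runs reach level $b$ with density $f_+(a,b)$ and end according to $o$.

*All runs.* Let $\tilde f_+(a,b)$ be the actual density in $a$ of retained paths that reach $b$ without having been stopped. Define $\tilde f_-$ likewise.

Let $V$ be the contribution to $\tilde f=(\tilde f_+,\tilde f_-)$ of the first run after $T_\varepsilon$. Let $\mathcal K$ be the positive linear operator that maps the densities of one run to those of the next. Explicitly,
$$(\mathcal K\phi)_+(a,b)=\int\phi_-(a,s)\,\frac{J_-(a,s)}{f_-(a,s)}\,\Pi(a;s,b)\,ds,$$
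with $0/0=0$ and a symmetric formula for the other component. Here $s<b$ ranges over the region outside the initial square $\{a>-\varepsilon,\ s<\varepsilon\}$, and $\Pi\le1$ is the probability that a run survives from $s$ to $b$.

After $T_\varepsilon$ there are finitely many runs in any bounded time interval, so $\tilde f=\sum_{j\ge0}\mathcal K^jV$. On the other hand, the one-run statement says that $f=V+\mathcal Kf$.

Outside the square we have $r\ge\varepsilon$. Hence $J_\pm/f_\pm\le1/\varepsilon$ and $f_\pm\le1/\varepsilon$ there, and induction gives
$$0\le\mathcal K^jf\le\frac1\varepsilon\,\frac{(r/\varepsilon)^j}{j!}\longrightarrow0.$$
Thus $\tilde f=f$ almost everywhere.

*The stopped law.* New $+$ runs therefore begin with density $J_-$, and the one-run statement applies. Interior stops have density $\kappa_+$ and changes of signature have density $J_+$; note that both vanish where $f_+=0$. The remaining part of $o$, namely $n_+$, consists of stops at the maximum. The same holds for $-$ runs.

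So the retained paths stop with law $m$ restricted to $N_{-\varepsilon,\varepsilon}^c$, with the required signatures. Restoring the discarded paths, we find that the law of $Z_{\tau_\varepsilon}$ dominates this restriction.

As $\varepsilon\downarrow0$, we have $m(N_{-\varepsilon,\varepsilon})\to0$ and $\tau_\varepsilon\downarrow\tau^*$. Hence $\tau^*<\infty$ and $Z_{\tau^*}\sim m$. Since $m$ does not charge the origin, $\tau^*>0$ a.s. Then $\tau_\varepsilon=\tau^*$ for all small $\varepsilon$, which gives the claim about signatures. ∎

Theorem 2.6 follows from Lemmas 4.2 and 4.3 and Proposition 4.4.

## 5 Discussion and Extensions

### 5.1 A Counterexample

One might hope that the one-sided conditions of [13], together with consistent two-sided exit probabilities, would suffice. They do not. Let $U$ be uniform on $(0,1)$, and let $m$ be the law of
$$(U-1,\ 2U-1,\ U).$$
Its last two coordinates are those of the Azéma–Yor embedding of the uniform law on $[-1,1]$. Its first two are those of the reflected embedding. So both one-sided problems have solutions.

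Now stop Brownian motion when its range first equals one. Then $S$ is uniform, and $B=S$ with conditional probability $S$; see [16]. Consequently $\mathbb E[B\mid I,S]=2S-1$. The formulas (2.1) are affine in $x$, so $m$ has the same $K^\pm$ as this stopped Brownian motion.

Nevertheless $m$ cannot be embedded. We have $m=m^\circ$, and $m$ is carried by $\{s-i=1\}$, which contradicts (AC).

### 5.2 Arbitrage

Let $X$ be a continuous price path. Let $G_t^{a,b}$ be the knock-out claim paying $g_{a,b}(X_t,z)$ at time $t$ if neither barrier has been reached. For $t<t'$ and $T=T_{a,b}$, the following identity holds path by path:
$$G_t^{a,b}-G_{t'}^{a,b}+\pi_{a,b}(X_{t'\wedge T}-X_{t\wedge T})=(X_{t'\wedge T}-z)^+-(X_{t\wedge T}-z)^+.$$
Here $\pi_{a,b}$ is $(b-z)/(b-a)$ truncated to $[0,1]$, and is zero if $a\ge b$.

Take the alternating sum as in (2.3). By the proof of Lemma 3.1, the right side becomes the increment of $(X-z)^+$ over a single time interval. It dominates the gain from holding one unit of the asset over that interval whenever $X>z$ at its start.

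Thus four knock-out claims at each date and a bounded number of trades produce a non-negative payoff. Its cost is the left side of (2.3), so a violation of (2.3) is an arbitrage.

### 5.3 More Dates, and Remaining Questions

Theorem 2.2(i) extends to any weakly right-continuous family $(m_t)_{t\ge0}$ that increases for $\preceq$. Enumerate the positive rationals, and apply Proposition 3.4 to the first $j$ of them with $h=1/j$. A diagonal weak limit gives increasing stopping times $\tau_q$. The times $\tau_t=\inf_{q>t}\tau_q$ then satisfy $Z_{\tau_t}\sim m_t$.

For several dates, or a general initial law, our embedding is a limit of explicit constructions and is not given in closed form. We have not treated martingales with jumps. For them, overshoots prevent the law of the triple from determining the exit probabilities through (2.1).

## A Appendix: A Lemma on Hazard Measures

**Lemma A.1.** *Let $f\ge0$ on $[c_0,\infty)$ satisfy*
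$$f(b)=f(c_0)+\int_{c_0}^b\iota(s)\,ds-o([c_0,b)),$$
*where $\iota\ge0$ is locally integrable and $o$ is a locally finite positive measure. Let mass $f(c_0)$ enter at $c_0$, and let mass $\iota(s)\,ds$ enter at $s$. All mass moves to the right. It is removed with hazard measure $o/f$ on $\{f>0\}$, and immediately on $\{f=0\}$. Then the mass reaching $b$ is $f(b)$, and the law of removal is $o$.*

*Proof.* The function $f$ is left-continuous and jumps only downwards. So $s\mapsto f(s+)$ is lower semicontinuous, and $A=\{s:f(s+)=0\}$ is closed. No mass passes a point of $A$, because there either $f=0$ or the hazard has an atom of size one.

Let $(c,d)$ be a component of the complement of $A$, with $c\in A$. On compact subintervals $f$ is bounded below, so the hazard is locally finite. Let $\Pi(s,b)$ be the survival probability over $[s,b)$. Variation of constants gives
$$f(b)=f(c')\,\Pi(c',b)+\int_{c'}^b\iota(s)\,\Pi(s,b)\,ds,\qquad c<c'<b<d.$$
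Let $c'\downarrow c$. Since $f(c+)=0$, we find that $f(b)$ is the mass reaching $b$. For a component $[c_0,d)$, take $c'=c_0$ instead. By left-continuity the equality extends to $b=d$.

Every other $b>c_0$ is a limit from the left of points of $A$. At such a point, both $f(b)$ and the mass reaching $b$ are zero.

Finally, the mass removed on $[c_0,b)$ is the mass that has entered minus $f(b)$. This equals $o([c_0,b))$. ∎
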